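\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Infinitely many sign-changing solutions for attractively coupled Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2, & x\in\Om,\\
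-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2, & x\in\Om,\\
u_1=u_2=0, & x\in\partial\Om,
\end{cases}
\]
on an arbitrary smooth bounded domain $\Om\subset\R^N$, $N=2,3$, with arbitrary $\la_i,\mu_i>0$. Chen, Lin and Zou found $k$ sign-changing solutions for $0<\bb<\bb_k$. We obtain infinitely many for a fixed $\bb>0$. The set of couplings for which this holds has positive measure in every interval $(0,\e)$, and has density one at infinity. We also prove that, for every $\bb>0$, the semi-nodal solutions are a priori bounded.
\end{abstract}

\section{Introduction}

This paper is concerned with the elliptic system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+\la_1u_1=\mu_1u_1^3+\bb u_1u_2^2, & x\in\Om,\\
-\Delta u_2+\la_2u_2=\mu_2u_2^3+\bb u_1^2u_2, & x\in\Om,\\
u_1=u_2=0, & x\in\partial\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^N$ $(N=2,3)$ is a smooth bounded domain and $\la_1,\la_2,\mu_1,\mu_2>0$. Its solutions give the standing waves $e^{i\la_jt}u_j(x)$ of two coupled Gross--Pitaevskii equations, a model for two-component condensates and for beams in Kerr media. The components attract each other when $\bb>0$ and repel each other when $\bb<0$. The energy of $\vec u=(u_1,u_2)$ is
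\[
E_\bb(\vec u)=\frac12\sum_{i=1}^2\int_\Om(|\nabla u_i|^2+\la_iu_i^2)\,dx-\frac14\int_\Om(\mu_1u_1^4+\mu_2u_2^4+2\bb u_1^2u_2^2)\,dx .
\]

\begin{definition}
A solution is \emph{nontrivial} if neither component vanishes identically, and \emph{semi-trivial} if exactly one does. It is \emph{sign-changing} if both components change sign, and \emph{semi-nodal} if one component changes sign and the other is positive.
\end{definition}

For each $\bb<0$ there are infinitely many sign-changing solutions and infinitely many semi-nodal ones, by Chen, Lin and Zou \cite{CLZ2} and Liu, Liu and Wang \cite{LLW}. For $\bb>0$, Chen, Lin and Zou \cite{CLZ} proved that for each $k$ there is $\bb_k>0$ such that \eqref{sys} has $k$ sign-changing and $k$ semi-nodal solutions whenever $0<\bb<\bb_k$; see also Sato and Wang \cite{SW}. At the other end, Clapp and Szulkin \cite{CS} found $k$ nontrivial solutions for $\bb>\Lambda_k$, without information on their signs. In all these results for $\bb>0$, the range of couplings depends on $k$.

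Infinitely many nontrivial solutions for a fixed $\bb>0$ are known in the presence of additional structure. If $\la_1=\la_2$ and $\bb\notin[\min\mu_i,\max\mu_i]$, each solution $w$ of the scalar equation gives a solution $(sw,tw)$; see \cite[Section 5]{CS}. In radial domains one can use the symmetry; see \cite{CP,LMW,MMP}. We know of no such result, for any $\bb>0$, when $\la_1\ne\la_2$ and $\Om$ is a general domain.

\emph{Our aim is to find infinitely many sign-changing solutions for fixed $\bb>0$, with no assumption on $\Om$, $\la_i$ or $\mu_i$ beyond those above.} Define
\[
\cB:=\{\bb>0:\ \eqref{sys}\text{ has sign-changing solutions }\vec u_n\text{ with }E_\bb(\vec u_n)\to\infty\},
\]
and write $|\cdot|$ for Lebesgue measure. The set $\cB$ is Borel, because for each $n$ the couplings admitting a sign-changing solution of energy at least $n$ form a $\sigma$-compact set. Our first theorem concerns the weak couplings studied in \cite{CLZ}.

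\begin{theorem}\label{th1}
Let $\Om\subset\R^N$ $(N=2,3)$ be a smooth bounded domain and let $\la_1,\la_2,\mu_1,\mu_2>0$. There exist $\kappa\in(0,1)$ and $\e_0>0$ such that
\[
|\cB\cap(\kappa\e,\e)|\ge\kappa\e^2\qquad\text{for all }\e\in(0,\e_0).
\]
In particular, every interval $(0,\e)$ contains a set of positive measure of couplings for which \eqref{sys} has infinitely many sign-changing solutions.
\end{theorem}

Among strong couplings, those outside $\cB$ have density zero.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1}, there exists $C>0$ such that
\[
|(0,B)\setminus\cB|\le CB^{\frac4{N+4}}\qquad\text{for all }B\ge1 .
\]
\end{theorem}

The semi-nodal solutions behave in the opposite way, for every attractive coupling.

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th1}, for every $\bb>0$ there exists $C_\bb>0$ with the following property. If a solution $\vec u$ of \eqref{sys} has a component which is nonzero and does not change sign, then $E_\bb(\vec u)\le C_\bb$. Thus every nontrivial solution of energy larger than $C_\bb$ is sign-changing.
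\end{theorem}

\begin{remark}
We do not prove that $\cB=(0,\infty)$, or even that $\cB$ contains an interval; for $\la_1\neq\la_2$ both questions remain open. So Theorem \ref{th1} replaces ``$k$ solutions'' by ``infinitely many'' on a set of couplings of positive measure, and for the other small couplings the result of \cite{CLZ} is still the best available.
\end{remark}

\begin{remark}
By Theorem \ref{th3}, there is no $\bb>0$ for which the $k$ semi-nodal solutions of \cite{CLZ} extend to an unbounded sequence. The theorem is false for $\bb=0$, and it contrasts with the results of \cite{CLZ2} for $\bb<0$. A priori bounds were known for positive solutions \cite{DWW}, and for radial solutions with bounded nodal numbers in both components \cite{LM}. Here there is no symmetry, and nothing is assumed about the other component.
\end{remark}

We use the following notation. The norm of $L^p(\Om)$ is $|\cdot|_p$, and $\|w\|_{\la_i}^2:=\int_\Om(|\nabla w|^2+\la_iw^2)\,dx$. The space $H:=H_0^1(\Om)\times H_0^1(\Om)$ carries the norm $\|\vec u\|_H^2:=\|u_1\|_{\la_1}^2+\|u_2\|_{\la_2}^2$. We put $\mu:=\sqrt{\mu_1\mu_2}$, $\sg_1(u_1,u_2):=(-u_1,u_2)$ and $\sg_2(u_1,u_2):=(u_1,-u_2)$. In Sections 2 and 3 the constants $C,C_1,\dots$ depend only on $\Om,\la_i,\mu_i$.

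The paper is arranged as follows. Theorems \ref{th1} and \ref{th2} are proved in Sections 2 and 3. The obstacle in both is that a high minimax level may be attained only by semi-trivial solutions. These do not feel $\bb$, so a level with nonzero derivative in $\bb$ carries a nontrivial solution. The idea of differentiating a minimax level in a parameter is due to Struwe \cite{St}. Our main task is to construct arbitrarily high levels which change by a fixed proportion on a fixed interval of couplings. For this we use the index of Fadell and Rabinowitz \cite{FR}, a product version of it in the spirit of \cite{FH} and of the vector genus in \cite{TT,CLZ}, and the combination of Morse indices with eigenvalue counts due to Bahri and Lions \cite{BL} and Tanaka \cite{T}.

Theorem \ref{th3} is proved in Section 4, independently of Sections 2 and 3. The proof rests on a Liouville theorem for solutions which may change sign. It borrows the use of the Pohozaev identity on well chosen spheres from Souplet \cite{So}, a potential estimate from Maz'ya and Verbitsky \cite{MV}, and the blow-up and doubling arguments from \cite{GS,PQS}.

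\section{Proof of Theorem \ref{th1}}

Let $\cS$ be the unit sphere of $H$. For $\bb\ge0$ define
\[
X(\vec u):=\mu_1|u_1|_4^4+\mu_2|u_2|_4^4,\qquad Y(\vec u):=2\int_\Om u_1^2u_2^2\,dx,\qquad F_\bb:=X+\bb Y .
\]
If $\vec u$ is a critical point of $F_\bb|_\cS$ with value $c$, then $c^{-1/2}\vec u$ solves \eqref{sys} and has energy $1/(4c)$. Since $H_0^1(\Om)$ embeds compactly in $L^4(\Om)$, the functional $F_\bb|_\cS$ satisfies the Palais--Smale condition at positive levels.

Call a nonempty family $\Gamma$ of nonempty compact subsets of $\cS$ \emph{admissible} if $\eta(A)\in\Gamma$ whenever $A\in\Gamma$ and $\eta:\cS\to\cS$ is continuous and commutes with $\sg_1,\sg_2$. For such a family let
\[
c_\Gamma(\bb):=\sup_{A\in\Gamma}\min_AF_\bb\in(0,\infty).
\]
Because $0\le Y\le X/\mu$, for $0\le\bb\le\bb'$ we have
\begin{equation}\label{mono}
c_\Gamma(\bb)\le c_\Gamma(\bb')\le\Big(1+\frac{\bb'-\bb}{\mu}\Big)c_\Gamma(\bb).
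\end{equation}
Also $c_\Gamma(\bb)/\bb$ is nonincreasing. Hence $\log c_\Gamma$ is Lipschitz, and its derivative lies between $0$ and $\min\{1/\mu,1/\bb\}$ almost everywhere. Let $\cD_\Gamma$ be the set of $\bb>0$ at which $c_\Gamma'(\bb)$ exists and is positive. Then for $0<\bb_1<\bb_2$,
\begin{equation}\label{meas}
\log\frac{c_\Gamma(\bb_2)}{c_\Gamma(\bb_1)}\le\int_{\cD_\Gamma\cap(\bb_1,\bb_2)}\min\Big\{\frac1\mu,\frac1\bb\Big\}\,d\bb .
\end{equation}

\begin{lemma}\label{l1}
If $\bb\in\cD_\Gamma$, then \eqref{sys} has a nontrivial solution of energy $1/(4c_\Gamma(\bb))$.
\end{lemma}

\begin{proof}
Write $c=c_\Gamma(\bb)$ and $a=c_\Gamma'(\bb)>0$. If the conclusion fails, then $Y=0$ at all critical points of $F_\bb|_\cS$ of value $c$. So $U:=\{\vec u\in\cS:Y(\vec u)<a/2\}$ is an invariant neighborhood of them. The equivariant deformation lemma gives $\dd>0$ and a continuous map $\eta:\cS\to\cS$, commuting with $\sg_1,\sg_2$, such that $F_\bb\circ\eta\ge F_\bb$ and
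\[
F_\bb(\eta(\vec u))\ge c+\dd\quad\text{whenever }F_\bb(\vec u)\ge c-\dd\text{ and }\vec u\notin U .
\]
For small $t>0$ choose $A\in\Gamma$ with $\min_AF_{\bb+t}\ge c+3at/4$. On $A$ we have $F_\bb\ge c+3at/4-tY$. As $Y$ is bounded on $\cS$, this gives $F_\bb\ge c-\dd$ on $A$ when $t$ is small. It also gives $F_\bb\ge c+at/4$ on $A\cap U$. Therefore $\min_{\eta(A)}F_\bb>c$, which is impossible since $\eta(A)\in\Gamma$.
\end{proof}

\begin{lemma}\label{l2}
Let $I\subset(0,\infty)$ be a bounded interval. Let $\Gamma_n$ be admissible families such that $c_{\Gamma_n}(0)\to0$ and $|\cD_{\Gamma_n}\cap I|\ge m$ for all $n$. Then $|\cB\cap I|\ge m$.
\end{lemma}

\begin{proof}
The set of $\bb\in I$ lying in infinitely many $\cD_{\Gamma_n}$ has measure at least $m$. For such $\bb$, Lemma \ref{l1} and \eqref{mono} give nontrivial solutions whose energies tend to infinity. By Theorem \ref{th3}, all but finitely many of them are sign-changing.
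\end{proof}

We now recall the cohomological index \cite{FR}. We use Alexander--Spanier cohomology with coefficients in $\mathbb Z_2$. Let $A$ be a compact symmetric subset of a Hilbert space, with $0\notin A$, and let $\omega\in H^1(A/\pm)$ be the class of the double cover $A\to A/\pm$. Then
\[
\ind A:=\sup\{k\ge1:\omega^{k-1}\neq0\},\qquad\ind\emptyset:=0 .
\]
The index does not decrease under odd continuous maps. It satisfies $\ind(A\cup A')\le\ind A+\ind A'$ and $\ind S^{k-1}=k$.

Let $\Sigma$ be the unit sphere of a Euclidean space of dimension larger than $k$. For a smooth even function $f$ on $\Sigma$ put
\[
m_k(f):=\sup\{t:\ind\{f\ge t\}\ge k\}.
\]
Clearly $|m_k(f)-m_k(g)|\le\max|f-g|$. We need two further facts.

\begin{itemize}
\item[(M1)] Embed $\Sigma/\pm$ in a Euclidean space. Then $f+\ell$ is a Morse function for almost every linear function $\ell$ on that space.
\item[(M2)] There is a critical point of $f$, of value $m_k(f)$, at which the Hessian is nonnegative on a subspace of dimension $k-1$.
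\end{itemize}
The first is the usual consequence of Sard's theorem. For the second, let $t=m_k(f)$. For each $\dd>0$ the class $\omega^{k-1}$ is nonzero on $\{f\ge t-\dd\}/\pm$ and zero on $\{f\ge t+\dd\}/\pm$. So this pair has nonzero cohomology in degree $k-1$. If $f$ is Morse, then $-f$ has a critical point of index $k-1$ at the level $-t$. The general case follows from (M1) by passing to the limit.

We also use the following eigenvalue bound. It is the Cwikel--Lieb--Rozenblum inequality when $N=3$ (see \cite{LY}), and is due to Birman and Solomyak \cite{BS} when $N=2$. If $0\le V\in L^{3/2}(\Om)$ and $L$ is a subspace of $H_0^1(\Om)$ on which $\int_\Om|\nabla\psi|^2\le\int_\Om V\psi^2$, then
\begin{equation}\label{clr}
\dim L\le C|V|_{3/2}^{N/2}.
\end{equation}

For $i=1,2$ let $\cS_i:=\{w\in H_0^1(\Om):\|w\|_{\la_i}=1\}$, $f_i(w):=\mu_i|w|_4^4$, and
\[
p_{i,k}:=\sup\Big\{\min_Af_i:\ A\subset\cS_i\text{ compact and symmetric},\ \ind A\ge k\Big\}.
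\]
Let $W_n$ be the span of the first $n$ Dirichlet eigenfunctions of $-\Delta$. The orthogonal projections onto $W_n$ converge to the identity uniformly on compact sets. Hence
\begin{equation}\label{gal}
m_k(f_i|_{\cS_i\cap W_n})\uparrow p_{i,k}\quad\text{as }n\to\infty .
\end{equation}

\begin{lemma}\label{l3}
We have $C^{-1}k^{-4/N}\le p_{i,k}\le Ck^{-4/N}$ for all $k\ge1$ and $i=1,2$.
\end{lemma}

\begin{proof}
By H\"older's inequality and Weyl's law,
\begin{equation}\label{weyl}
|w|_4^4\ge|\Om|^{-1}|w|_2^4\ge C^{-1}k^{-4/N}\|w\|_{\la_i}^4\qquad\text{for }w\in W_k .
\end{equation}
This gives the lower bound. For the upper bound let $k\ge2$, and let $w$ be given by (M2) for $f_i|_{\cS_i\cap W_n}$, with value $m$. The Hessian at $w$ is $12\mu_i\int_\Om w^2\psi^2-4m\|\psi\|_{\la_i}^2$. Apply \eqref{clr} with $V=3\mu_iw^2/m$. Since $|V|_{3/2}\le C|w|_4^2/m\le Cm^{-1/2}$, we get $k-1\le Cm^{-N/4}$. Now use \eqref{gal}.
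\end{proof}

The next lemma provides almost optimal sets for $p_{1,k}$ whose lowest points are not concentrated.

\begin{lemma}\label{l4}
There exist $\theta,\tau\in(0,1)$ with the following property. Let $k\ge2$, $p=p_{1,k}$ and $\dd\in(0,\tau)$. Then there is a compact symmetric set $A\subset\cS_1$ such that $\ind A\ge k$, $f_1\ge(1-\dd)p$ on $A$, and
\begin{equation}\label{spread}
|w|_2^2\ge\theta\sqrt p\qquad\text{for all }w\in A\text{ with }f_1(w)\le(1+\tau)p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta>0$ be small and $\tau:=\theta^{4/3}\le1/8$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Set
\[
g(w):=p\,\chi\Big(\frac{|w|_2^2}{\theta\sqrt p}\Big),\qquad\Phi_s:=f_1-sg,\quad0\le s\le2\tau .
\]
We work on $\Sigma=\cS_1\cap W_n$, with $n>k$ so large that $m_k(f_1)>(1-\dd)p$. Then $m_k(\Phi_s)\in[5p/8,p]$ for all $s\in[0,2\tau]$.

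{\bf Step 1.} If $\theta$ is small, independently of $k,n,\dd$, the following holds. At a critical point $w$ of $\Phi_s|_\Sigma$ with $p/2\le\Phi_s(w)\le p$ and $|w|_2^2\le2\theta\sqrt p$, the Hessian is not nonnegative on any subspace of dimension $k-1$.

Indeed, $p/2\le f_1(w)\le2p$. As $\chi'\le0$, the Lagrange multiplier satisfies $\Phi_s'(w)w\ge4f_1(w)\ge2p$. Moreover $|g''(w)(\psi,\psi)|\le C\theta^{-1}\sqrt p\,|\psi|_2^2$. So on a subspace $L$ where the Hessian is nonnegative,
\[
\|\psi\|_{\la_1}^2\le\int_\Om V\psi^2\,dx,\qquad V:=\frac{6\mu_1w^2}{p}+\frac{C\theta^{1/3}}{\sqrt p}.
\]
By interpolation, $|w|_3^2\le|w|_2^{2/3}|w|_4^{4/3}\le C\theta^{1/3}\sqrt p$. Thus \eqref{clr} and Lemma \ref{l3} give
\[
\dim L\le C\theta^{N/6}p^{-N/4}\le C'\theta^{N/6}k .
\]
We fix $\theta$ so that $C'\theta^{N/6}<1/2$. Then $\dim L<k-1$.

{\bf Step 2.} We show that $m_k(\Phi_{2\tau})=m_k(f_1)$.

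Let $\ell$ be a small linear function as in (M1), and let $s\in[0,2\tau]$. Let $w$ be a critical point of $\Phi_s+\ell$ given by (M2). If $\ell$ is small enough, uniformly in $s$, then $|w|_2^2>2\theta\sqrt p$. Otherwise we could let $\ell\to0$ and, by compactness, obtain a point which contradicts Step 1. So $g$ vanishes near $w$, and $m_k(\Phi_s+\ell)$ is a critical value of $f_1+\ell$ on $\Sigma$. By Sard's theorem these critical values form a null set. The continuous function $s\mapsto m_k(\Phi_s+\ell)$ is therefore constant. Letting $\ell\to0$ proves the claim.

Finally, take $A:=\{w\in\Sigma:\Phi_{2\tau}(w)\ge(1-\dd)p\}$. By Step 2, $\ind A\ge k$. On $A$ we have $f_1\ge(1-\dd)p$. If $w\in A$ and $|w|_2^2<\theta\sqrt p$, then $g(w)=p$, and so $f_1(w)\ge(1-\dd+2\tau)p>(1+\tau)p$.
\end{proof}

We can now define our minimax classes. For $k,b\ge1$, let $\Gamma_{k,b}$ consist of the sets $\ga(A\times S^{b-1}\times[0,1])$. Here $A\subset\cS_1$ is any compact symmetric set with $\ind A\ge k$, and $\ga=(\ga_1,\ga_2)$ is any continuous map into $\cS$ such that
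\begin{equation}\label{gamma}
\begin{gathered}
\ga(-w,\xi,t)=\sg_1\ga(w,\xi,t),\qquad\ga(w,-\xi,t)=\sg_2\ga(w,\xi,t),\\
\ga_2(w,\xi,0)=0,\qquad\ga_1(w,\xi,1)=0 .
\end{gathered}
\end{equation}
A map commuting with $\sg_i$ preserves the fixed set $\{u_i=0\}$ of $\sg_i$. Hence $\Gamma_{k,b}$ is admissible. We write $c_{k,b}$ for $c_{\Gamma_{k,b}}$.

\begin{lemma}\label{l5}
Let $s\in(0,1)$. Every set in $\Gamma_{k,b}$ contains a point $\vec u$ such that
\[
\mu_1|u_1|_4^4\le(1-s)^2p_{1,k},\qquad\mu_2|u_2|_4^4\le s^2p_{2,b}.
\]
\end{lemma}

\begin{proof}
Let $T:=(A/\pm)\times(S^{b-1}/\pm)$. Denote by $x,y\in H^1(T\times[0,1])$ the pullbacks of the classes $\omega$ of the two factors. By the K\"unneth formula, $\alpha:=x^{k-1}y^{b-1}\ne0$.

The function $\|\ga_2\|_{\la_2}^2$ is well defined on $T\times[0,1]$. It equals $0$ at $t=0$ and $1$ at $t=1$. Let $Z$, $Z_-$, $Z_+$ be the closed sets where it is $=s$, $\le s$, $\ge s$, respectively. We claim that $\alpha|_Z\neq0$. If not, the Mayer--Vietoris sequence gives a class on $T\times[0,1]$ which restricts to $\alpha$ on $Z_-$ and to $0$ on $Z_+$. This class is nonzero on $T\times\{0\}$ and zero on $T\times\{1\}$, contrary to homotopy invariance.

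Over $Z$ put $v_i:=\ga_i/\|\ga_i\|_{\la_i}\in\cS_i$. Suppose the lemma is false. By compactness there is $\dd>0$ such that $Z$ is the union of the closed sets
\[
Z_1:=\{f_1(v_1)\ge p_{1,k}+\dd\},\qquad Z_2:=\{f_2(v_2)\ge p_{2,b}+\dd\}.
\]
The values of $v_1$ over $Z_1$ form a compact symmetric set $A_1$, and $\ind A_1\le k-1$ by the definition of $p_{1,k}$. Since $v_1$ is odd in $w$ and even in $\xi$, the class $x|_{Z_1}$ is the pullback of $\omega\in H^1(A_1/\pm)$. So $x^{k-1}=0$ on $Z_1$. In the same way $y^{b-1}=0$ on $Z_2$. Hence $\alpha=0$ on $Z_1\cup Z_2=Z$, a contradiction.
\end{proof}

In the opposite direction, a coupling of size $\e$ allows us to add many directions in the second component without lowering the level.

\begin{lemma}\label{l6}
There exist $\e_0,C_*>0$ with the following property. For each $\e\in(0,\e_0)$ and all sufficiently large $k$, there is $b=b(k,\e)$ such that
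\[
p_{2,b}\le C_*\e^{-2}p_{1,k}\qquad\text{and}\qquad c_{k,b}(\e)\ge p_{1,k}.
\]
\end{lemma}

\begin{proof}
Write $p=p_{1,k}$, and let $\theta,\tau$ be as in Lemma \ref{l4}. Put $C_1:=(2/\mu_1)^{1/2}$ and $a:=\theta/(8|\Om|)$.

Fix $\vp\in C_0^\infty((0,1)^N)$ with $0\le\vp\le1$, equal to $1$ on a set of measure close to $1$. For $h>0$ let $Q_1,\dots,Q_J$ be the cubes of the grid $h\mathbb Z^N$ contained in $\Om$, and let $\vp_j$ be the rescaled copy of $\vp$ in $Q_j$. We can choose $\vp$ so that, for all small $h$,
\begin{equation}\label{bumps}
\Big|\Om\setminus\bigcup_j\{\vp_j=1\}\Big|^{1/2}\le\frac{\theta}{4C_1},\qquad\|\vp_j\|_{\la_2}^2\le C_2h^{N-2},\qquad|\vp_j|_2^2\ge\frac{h^N}2 .
\end{equation}
Now define $h$ and $b$ by
\[
h^2:=\frac{C_2\sqrt p}{a\e},\qquad b:=\Big\lceil\frac{\theta^2}{4C_1^2}\,h^{-N}\Big\rceil .
\]
For fixed $\e$ we have $h\to0$ as $k\to\infty$, so \eqref{bumps} holds for large $k$. Lemma \ref{l3} gives $p_{2,b}\le Ch^4=C_*\e^{-2}p$, which is the first assertion.

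Let $\dd\in(0,\tau)$ and let $A$ be given by Lemma \ref{l4}. Consider $w\in A$ with $f_1(w)\le(1+\tau)p$, so that $|w|_4^2\le C_1\sqrt p$. By \eqref{spread}, \eqref{bumps} and the Cauchy--Schwarz inequality,
\[
\sum_j\int_\Om w^2\vp_j^2\,dx\ge\frac34\theta\sqrt p .
\]
Call $j$ \emph{good} for $w$ if $\int_\Om w^2\vp_j^2\ge2a\sqrt p\,h^N$. The other indices contribute at most $\theta\sqrt p/4$ to the sum. If there are $n$ good indices, they contribute at most $C_1\sqrt p\,(nh^N)^{1/2}$. Hence $n\ge b$. Such a $w$ exists because $\min_Af_1\le p$, so in particular $J\ge b$.

Define continuous even functions on $A$ by
\[
\alpha_j(w):=\big(f_1(w)-(1+\tau)p\big)^++\Big(\int_\Om w^2\vp_j^2\,dx-a\sqrt p\,h^N\Big)^+ ,
\]
where $t^+=\max\{t,0\}$. At each $w\in A$, at least $b$ of them are positive. Let $L\subset\R^J$ consist of the vectors $(q(1),\dots,q(J))$, where $q$ is a polynomial of degree less than $b$. Then $\dim L=b$, and a nonzero $\xi\in L$ has at most $b-1$ zero coordinates. We identify $S^{b-1}$ with the unit sphere of $L$. It follows that
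\[
v=v(w,\xi):=\frac{\sum_j\alpha_j(w)\xi_j\vp_j}{\|\sum_j\alpha_j(w)\xi_j\vp_j\|_{\la_2}}
\]
is well defined and continuous on $A\times S^{b-1}$. It is even in $w$ and odd in $\xi$. So $\ga(w,\xi,t):=(\sqrt{1-t}\,w,\sqrt t\,v)$ satisfies \eqref{gamma}, and
\[
F_\e(\ga)=(1-t)^2f_1(w)+t^2f_2(v)+2t(1-t)\,\e\int_\Om w^2v^2\,dx .
\]
The $\vp_j$ have disjoint supports, so \eqref{bumps} gives $|v|_2^2\ge h^2/(2C_2)$. Therefore
\[
f_2(v)\ge\mu_2|\Om|^{-1}|v|_2^4\ge\frac{p}{C_3\e^2}.
\]
Choose $\e_0$ so that $C_3\e_0^2\le\tau/(1+\tau)$. In particular $f_2(v)\ge p$. There are two cases.

If $f_1(w)>(1+\tau)p$, we drop the coupling term and minimize in $t$:
\[
F_\e(\ga)\ge\Big(\frac1{f_1(w)}+\frac1{f_2(v)}\Big)^{-1}\ge p\Big(\frac1{1+\tau}+C_3\e^2\Big)^{-1}\ge p .
\]
If $f_1(w)\le(1+\tau)p$, then $v$ involves only those $\vp_j$ with $\int_\Om w^2\vp_j^2>a\sqrt p\,h^N$. Hence $\e\int_\Om w^2v^2\ge\e a\sqrt p\,h^2/C_2=p$, and
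\[
F_\e(\ga)\ge(1-\dd)p\,\big[(1-t)^2+t^2+2t(1-t)\big]=(1-\dd)p .
\]
Thus $c_{k,b}(\e)\ge(1-\dd)p$. Since $b$ does not depend on $\dd$, we may let $\dd\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
Decrease $\e_0$ so that $\e_0^2\le C_*$. Fix $\e\in(0,\e_0)$ and put
\[
\rho:=\e^2/C_*<1,\qquad\bb_*:=\mu\sqrt\rho/4 .
\]
For large $k$, let $b$ be given by Lemma \ref{l6} and let $p=p_{1,k}$. Then $p_{2,b}\le p/\rho$. Apply Lemma \ref{l5} with $s=\rho/(1+\rho)$. Every set in $\Gamma_{k,b}$ contains a point at which
\[
X\le(1-s)^2p+\frac{s^2p}\rho=\frac p{1+\rho},\qquad Y\le\frac{2s(1-s)p}{\mu\sqrt\rho}\le\frac{2\sqrt\rho}{\mu}\cdot\frac p{1+\rho}.
\]
Consequently
\[
c_{k,b}(\bb_*)\le\frac{1+\rho/2}{1+\rho}\,p<p\le c_{k,b}(\e).
\]
In particular $\bb_*<\e$, and \eqref{meas} yields
\[
|\cD_{\Gamma_{k,b}}\cap(\bb_*,\e)|\ge\mu\log\frac{1+\rho}{1+\rho/2}\ge\frac{\mu\rho}4 .
\]
This bound does not depend on $k$, and $c_{k,b}(0)\le p_{1,k}\to0$ as $k\to\infty$. By Lemma \ref{l2}, $|\cB\cap(\bb_*,\e)|\ge\mu\rho/4$. The theorem follows with
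\[
\kappa:=\min\Big\{\frac12,\ \frac{\mu}{4\sqrt{C_*}},\ \frac\mu{4C_*}\Big\}.\eqno\square
\]

\section{Proof of Theorem \ref{th2}}

Let $\Gamma_k$ be the family of compact symmetric subsets of $\cS$ of index at least $k$. A map commuting with $\sg_1$ and $\sg_2$ is odd, so $\Gamma_k$ is admissible. Write $d_k$ for $c_{\Gamma_k}$. By \eqref{meas}, $d_k(2B)\le2d_k(B)$. We shall show that this is almost an equality for infinitely many $k$ when $B$ is large.

\begin{lemma}\label{l7}
For all $k,m\ge1$ and $B>0$,
\begin{gather}
d_k(0)\le Ck^{-4/N},\qquad d_k(B)\ge C^{-1}Bk^{-4/N},\label{dk}\\
2d_{k+m}(B)\le d_m(0)+d_k(2B).\label{kyfan}
\end{gather}
\end{lemma}

\begin{proof}
Let $j=\lceil k/2\rceil$ and $q=\max\{p_{1,j},p_{2,j}\}$. Suppose that $A\in\Gamma_k$ and $\min_AX>q$. On $\cS$ we have $\|u_1\|_{\la_1}^4+\|u_2\|_{\la_2}^4\le1$. So for small $\dd>0$, the set $A$ is the union of
\[
A_i:=\{\vec u\in A:\mu_i|u_i|_4^4\ge q\|u_i\|_{\la_i}^4+\dd\},\qquad i=1,2 .
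\]
The odd map $\vec u\mapsto u_i/\|u_i\|_{\la_i}$ sends $A_i$ into $\{f_i>p_{i,j}\}$, so $\ind A_i\le j-1$. Thus $\ind A\le2j-2<k$, a contradiction. Hence $d_k(0)\le q$, and Lemma \ref{l3} gives the first bound in \eqref{dk}. The second follows from \eqref{weyl}, applied on the sphere $\{(w,w)\in\cS:w\in W_k\}\in\Gamma_k$.

To prove \eqref{kyfan}, note that $2F_B=F_0+F_{2B}$. Let $A$ be compact and symmetric, with $2\min_AF_B>d_m(0)+d_k(2B)$. For small $\dd>0$, it is the union of $A\cap\{F_0\ge d_m(0)+\dd\}$ and $A\cap\{F_{2B}\ge d_k(2B)+\dd\}$. These sets have index at most $m-1$ and $k-1$. So $A\notin\Gamma_{k+m}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
Fix $B\ge1$ and put $\e:=B^{-N/(N+4)}$, so that $\e^{-4/N}B^{-1}=\e$. Choose an integer $k_1\ge1/\e$, and define $m_j:=\lceil\e k_j\rceil$ and $k_{j+1}:=k_j+m_j$. Then $k_j<k_{j+1}\le(1+2\e)k_j$. By \eqref{dk},
\[
d_{m_j}(0)\le C(\e k_j)^{-4/N}\le C\e\,d_{k_j}(2B),
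\]
and so \eqref{kyfan} gives
\begin{equation}\label{a}
2d_{k_{j+1}}(B)\le(1+C\e)\,d_{k_j}(2B).
\end{equation}
On the other hand, for infinitely many $j$ we have
\begin{equation}\label{b}
d_{k_{j+1}}(B)\ge(1+3\e)^{-4/N}d_{k_j}(B).
\end{equation}
Otherwise $d_{k_j}(B)=O((1+3\e)^{-4j/N})$ as $j\to\infty$. This contradicts \eqref{dk}, since $k_j\le(1+2\e)^jk_1$.

For these $j$, \eqref{a} and \eqref{b} imply
\[
\log\frac{d_{k_j}(2B)}{d_{k_j}(B)}\ge\log2-C\e .
\]
Let $I=(B,2B)$. By \eqref{meas}, the integral of $1/\bb$ over $I\setminus\cD_{\Gamma_{k_j}}$ is at most $C\e$. Hence $|I\setminus\cD_{\Gamma_{k_j}}|\le2C\e B$. Since $d_{k_j}(0)\to0$, Lemma \ref{l2} gives
\[
|(B,2B)\setminus\cB|\le2C\e B=2CB^{\frac4{N+4}}.
\]
Summing over dyadic intervals completes the proof.\hfill$\square$

\section{Proof of Theorem \ref{th3}}

In this section $\bb>0$ is fixed, and constants may depend on it. For $\vec v\in\R^2$ put
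\[
P(\vec v):=\mu_1v_1^4+\mu_2v_2^4+2\bb v_1^2v_2^2 .
\]
Then $C^{-1}|\vec v|^4\le P(\vec v)\le C|\vec v|^4$.

Let $\vec u$ be as in Theorem \ref{th3}. By elliptic regularity, $\vec u\in C^2(\overline\Om)$. After changing a sign, the strong maximum principle gives $u_i>0$ in $\Om$ for some $i$. Multiply the $i$-th equation by $\vp^2/u_i$ and integrate by parts. With $M:=1/\min\{\mu_1,\mu_2,\bb\}$ and $\la:=\max\{\la_1,\la_2\}$, we get
\begin{equation}\label{form}
\int_\Om|\vec u|^2\vp^2\,dx\le M\int_\Om(|\nabla\vp|^2+\la\vp^2)\,dx\qquad\text{for all }\vp\in C_0^\infty(\Om).
\end{equation}
This is the only use we make of the sign condition. We begin with a Liouville theorem, in which no smallness of $M$ is required.

\begin{lemma}\label{l8}
Let $N=2,3$, and let $\vec v\in C^2(\R^N,\R^2)$ be a bounded solution of $-\Delta\vec v=\frac14\nabla P(\vec v)$. Suppose that
\begin{equation}\label{form2}
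\int_{\R^N}|\vec v|^2\vp^2\,dx\le M\int_{\R^N}|\nabla\vp|^2\,dx\qquad\text{for all }\vp\in C_0^\infty(\R^N).
\end{equation}
Then $\vec v\equiv0$.
\end{lemma}

\begin{proof}
For $N=2$, it suffices to use logarithmic cut-off functions in \eqref{form2}. Let $N=3$. Here constants may also depend on $\sup|\vec v|$. Put
\[
m(x,r):=\int_{B_r(x)}|\vec v|^2,\qquad D(x,r):=\int_{B_r(x)}|\nabla\vec v|^2 .
\]
Use a standard cut-off function $\vp$ in \eqref{form2}, and then test the equation with $\vp^2\vec v$. As $\vec v$ is bounded, we obtain
\begin{equation}\label{growth}
m(x,r)\le Cr\quad(r>0),\qquad D(x,r)\le Cr\quad(r\ge1).
\end{equation}
For a given center $x$, write $\vec v_r$ for the radial derivative, and let
\[
g(s):=\int_{\partial B_s(x)}|\vec v|^2,\qquad f(s):=\int_{\partial B_s(x)}|\nabla\vec v|^2 .
\]
The Gagliardo--Nirenberg inequality on the two-dimensional sphere gives
\begin{equation}\label{gn}
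\int_{\partial B_s(x)}P(\vec v)\le C_0\,g(s)\Big(f(s)+\frac{g(s)}{s^2}\Big).
\end{equation}
The Pohozaev identity, combined with the equation tested with $\vec v$, reads
\[
\frac14D(x,s)=s\int_{\partial B_s(x)}\Big(|\vec v_r|^2-\frac12|\nabla\vec v|^2+\frac14P(\vec v)\Big)+\frac34\int_{\partial B_s(x)}\vec v\cdot\vec v_r .
\]
Together with \eqref{gn}, this gives
\begin{equation}\label{poh}
D(x,s)\le C\big(1+g(s)\big)\Big(sf(s)+\frac{g(s)}s\Big).
\end{equation}

{\bf Step 1.} For each $\dd>0$ there exist $\e,K>0$ such that, for all $x$ and $r$,
\begin{equation}\label{decay}
m(x,4r)\le\e r\quad\Longrightarrow\quad D(x,r)\le\dd D(x,4r)+\frac Kr .
\end{equation}

Let $\nu\in(0,1)$, $t_0:=\min\{1,1/(2C_0)\}$, $t_1:=t_0e^{-1/\nu}$ and $\e:=t_1/2$. Define $\psi(t)$ to be $1$ for $t\le t_1$, $\nu\log(t_0/t)$ for $t_1\le t\le t_0$, and $0$ for $t\ge t_0$. Then $t|\psi'(t)|\le\nu$. Take $\zeta\in C_0^\infty((r,4r))$ with $0\le\zeta\le1$, $\zeta=1$ on $[2r,3r]$ and $|\zeta'|\le2/r$. Set $\eta(s):=\zeta(s)\psi(g(s))$.

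Test the equation with the Lipschitz function $\eta(|\cdot-x|)\vec v$. Since $g\le t_0$ on the support of $\eta$, \eqref{gn} yields
\[
\int\eta f\,ds\le\frac12\int\eta\Big(f+\frac g{s^2}\Big)ds+\int|\eta'|\sqrt{gf}\,ds .
\]
From $|g'|\le2\sqrt{gf}+2g/s$ we get, for almost every $s\in(r,4r)$,
\[
|\eta'|\sqrt{gf}\le2\nu f+\frac4r\sqrt{gf}\le3\nu f+\frac{4g}{\nu r^2}.
\]
If $m(x,4r)\le\e r$, it follows that
\[
\int\eta f\,ds\le6\nu D(x,4r)+\frac{10}{\nu r}.
\]
Moreover, the set of $s\in[2r,3r]$ with $g(s)\le t_1$ has measure at least $r/2$, and $\eta=1$ there. So there is $s\in[2r,3r]$ with
\[
g(s)\le1,\qquad sf(s)\le C\nu D(x,4r)+\frac C{\nu r}.
\]
Now \eqref{poh} gives \eqref{decay}, provided $\nu$ is small.

{\bf Step 2.} Fix $\dd$ by $2\dd=4^{-20}$, and let $\e,K$ be as in Step 1. For large $R$ put $r_j:=4^jR^{4/5}$, and let $J$ be the largest integer with $r_J\le R$. Define
\[
U:=\{x\in\overline{B_{2R}(0)}:D(x,r_0)\ge2K/r_0\}.
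\]
We claim that $U$ can be covered by balls whose radii have sum at most $CR/J$.

Let $x\in U$. Call $j\in\{1,\dots,J\}$ \emph{light} if $m(x,r_j)\le\e r_j/4$, and \emph{heavy} otherwise. We have $K/r_{j-1}\le D(x,r_{j-1})/2$ for all $j$. So for a light $j$, \eqref{decay} gives $D(x,r_j)\ge4^{20}D(x,r_{j-1})$. If there are $l$ light indices, then by \eqref{growth}
\[
4^{20l}\le Cr_0D(x,R)\le CR^{9/5}\le C4^{9J}.
\]
Hence at least $J/2$ indices are heavy, once $R$ is large.

Consider the Newtonian potential
\[
\Psi(y):=\frac1{4\pi}\int_{B_{3R}(0)}\frac{|\vec v(z)|^2}{|y-z|}\,dz .
\]
Let $s_x$ be the smallest $r_j$ with $j$ heavy, and let $y\in B_{s_x}(x)$. If $j$ is heavy and $z\in B_{r_j}(x)$, then $r_j>|y-z|/2$. Summing a geometric series, we obtain
\[
\sum_{j\text{ heavy}}r_j^{-1}\mathbf 1_{B_{r_j}(x)}(z)\le\frac3{|y-z|}.
\]
Therefore
\begin{equation}\label{low}
\Psi(y)\ge\frac1{12\pi}\sum_{j\text{ heavy}}\frac{m(x,r_j)}{r_j}\ge\frac{\e J}{96\pi}\qquad\text{for }y\in B_{s_x}(x).
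\end{equation}
On the other hand, $\Psi\in D^{1,2}(\R^3)$, so \eqref{form2} applies to it by density:
\[
\int_{\R^3}|\nabla\Psi|^2=\int_{B_{3R}(0)}|\vec v|^2\Psi\le m(0,3R)^{1/2}\Big(M\int_{\R^3}|\nabla\Psi|^2\Big)^{1/2}.
\]
Thus $\int_{B_{3R}(0)}|\vec v|^2\Psi\le Mm(0,3R)\le CR$.

By Vitali's lemma, there are disjoint balls $B_{s_{x_n}}(x_n)\subset B_{3R}(0)$, with $x_n\in U$, whose fivefold enlargements cover $U$. Their radii are heavy, so \eqref{low} gives
\[
\sum_ns_{x_n}\le\frac4\e\sum_nm(x_n,s_{x_n})\le\frac CJ\int_{B_{3R}(0)}|\vec v|^2\Psi\le\frac{CR}J .
\]
This proves the claim.

{\bf Step 3.} We conclude that $\vec v\equiv0$.

Since $J\to\infty$ as $R\to\infty$, Step 2 shows that for large $R$ the radii $s\in(R,2R)$ with $\partial B_s(0)\cap U=\emptyset$ form a set of measure at least $R/2$. The set $B_{2R}(0)\setminus U$ is covered by at most $C(R/r_0)^3$ balls of radius $r_0$ centered in it. By the definition of $U$,
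\[
\int_{B_{2R}(0)\setminus U}|\nabla\vec v|^2\le CR^3r_0^{-4}=CR^{-1/5}.
\]
Using also \eqref{growth}, we find $s\in(R,2R)$ such that $f(s)\le CR^{-6/5}$ and $g(s)\le C$, the center being $0$. Then \eqref{poh} gives $D(0,R)\le CR^{-1/5}$. Letting $R\to\infty$, we see that $\vec v$ is constant. By \eqref{growth}, the constant is zero.
\end{proof}

The next lemma says that $|\vec u|$ can be large only near the boundary, and only where the normal derivative is large.

\begin{lemma}\label{l9}
There exists $K\ge1$ with the following property. Let $\vec u$ be a solution of \eqref{sys} satisfying \eqref{form}, let $x\in\Om$, and suppose that $a:=|\vec u(x)|\ge K$. Then
\[
\int_{\partial\Om\cap B_{K/a}(x)}|\partial_\nu\vec u|^2\,dS\ge\frac{a^{5-N}}K .
\]
\end{lemma}

\begin{proof}
Otherwise there are solutions $\vec u_n$ satisfying \eqref{form}, and points $x_n$ with $a_n:=|\vec u_n(x_n)|\ge n$, such that
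\begin{equation}\label{flux}
\int_{\partial\Om\cap B_{n/a_n}(x_n)}|\partial_\nu\vec u_n|^2\,dS<\frac{a_n^{5-N}}n .
\end{equation}
Let $y_n$ maximize $(n/a_n-|y-x_n|)\,|\vec u_n(y)|$ over $\overline\Om\cap\overline{B_{n/a_n}(x_n)}$. Put $\rho_n:=n/a_n-|y_n-x_n|$ and $b_n:=|\vec u_n(y_n)|$. Then $\rho_nb_n\ge n$ and $b_n\ge a_n$. Moreover $B_{\rho_n/2}(y_n)\subset B_{n/a_n}(x_n)$, and $|\vec u_n|\le2b_n$ on $\overline\Om\cap B_{\rho_n/2}(y_n)$.

Consider $\vec v_n(y):=b_n^{-1}\vec u_n(y_n+y/b_n)$ on $b_n(\Om-y_n)\cap B_{n/2}(0)$. There $|\vec v_n|\le2$, and $|\vec v_n(0)|=1$. By elliptic estimates, a subsequence converges locally in $C^1$, up to the boundary, to a bounded solution of $-\Delta\vec v=\frac14\nabla P(\vec v)$ with $|\vec v(0)|=1$. The limit is defined either on $\R^N$, or on a half-space $\Pi$ with $\vec v=0$ on $\partial\Pi$.

In the first case, rescaling \eqref{form} gives \eqref{form2}, and this contradicts Lemma \ref{l8}. In the second case, \eqref{flux} shows that the integral of $|\partial_\nu\vec v_n|^2$ over the rescaled boundary within $B_{n/2}(0)$ is at most $(a_n/b_n)^{5-N}/n\to0$. So $\partial_\nu\vec v=0$ on $\partial\Pi$. The extension of $\vec v$ by zero is then a bounded solution on $\R^N$. It satisfies $|\Delta\vec v|\le C|\vec v|$ and vanishes on an open set. By unique continuation $\vec v\equiv0$, again a contradiction.
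\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.}
Let $\vec u$ be as in the theorem, so that \eqref{form} holds, and put $\Lambda:=\int_{\partial\Om}|\partial_\nu\vec u|^2\,dS$. Testing \eqref{sys} with $\vec u$ gives
\begin{equation}\label{energy}
4E_\bb(\vec u)=\|\vec u\|_H^2=\int_\Om P(\vec u)\,dx .
\end{equation}
Fix a smooth vector field $\xi$ on $\overline\Om$ which equals the outer normal on $\partial\Om$. Multiply the $i$-th equation by $\xi\cdot\nabla u_i$, sum over $i$, and integrate by parts. By \eqref{energy}, we obtain
\begin{equation}\label{rellich}
\Lambda\le C\Big(\|\vec u\|_H^2+\int_\Om P(\vec u)\,dx\Big)\le C\int_\Om|\vec u|^4\,dx .
\end{equation}

Let $t\ge K$, with $K$ as in Lemma \ref{l9}. Choose a maximal $(2K/t)$-separated subset of $\{|\vec u|\ge t\}$. The balls of radius $K/t$ about its points are disjoint. By Lemma \ref{l9}, each of them contributes at least $t^{5-N}/K$ to $\Lambda$. So there are at most $K\Lambda t^{N-5}$ points. The balls of radius $2K/t$ about them cover $\{|\vec u|\ge t\}$, whence
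\[
|\{|\vec u|\ge t\}|\le C\Lambda t^{-5}\qquad\text{for }t\ge K .
\]
For any $T\ge K$, this and \eqref{rellich} give
\[
\int_\Om|\vec u|^4\,dx\le|\Om|T^4+\int_T^\infty4t^3\,|\{|\vec u|\ge t\}|\,dt\le|\Om|T^4+\frac CT\int_\Om|\vec u|^4\,dx .
\]
Take $T=\max\{K,2C\}$, which does not depend on $\vec u$. Then $\int_\Om|\vec u|^4\le2|\Om|T^4$, and \eqref{energy} bounds $E_\bb(\vec u)$.\hfill$\square$

\begin{thebibliography}{99}
\footnotesize

\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, \emph{Comm. Pure Appl. Math.} 41 (1988), 1027--1037.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.

\bibitem{CLZ} Z. Chen, C.-S. Lin, W. Zou, Multiple sign-changing and semi-nodal solutions for coupled Schr\"odinger equations, arXiv:1304.5030.

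\bibitem{CLZ2} Z. Chen, C.-S. Lin, W. Zou, Infinitely many sign-changing and semi-nodal solutions for a nonlinear Schr\"odinger system, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 15 (2016), 859--897.

\bibitem{CP} M. Clapp, A. Pistoia, Fully nontrivial solutions to elliptic systems with mixed couplings, arXiv:2106.01637.

\bibitem{CS} M. Clapp, A. Szulkin, Solutions to indefinite weakly coupled cooperative elliptic systems, arXiv:2003.12343.

\bibitem{DWW} E. N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 953--969.

\bibitem{FH} E. Fadell, S. Husseini, An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems, \emph{Ergodic Theory Dynam. Systems} 8$^*$ (1988), 73--85.

\bibitem{FR} E. Fadell, P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978), 139--174.

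\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, \emph{Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{LM} H. Li, O. H. Miyagaki, A Liouville-type theorem for the coupled Schr\"odinger systems and the uniqueness of the sign-changing radial solutions, arXiv:2401.15831.

\bibitem{LMW} H. Li, O. H. Miyagaki, Z.-Q. Wang, Global bifurcations of nodal solutions for coupled elliptic equations, arXiv:2502.08912.

\bibitem{LY} P. Li, S.-T. Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem{LLW} J. Liu, X. Liu, Z.-Q. Wang, Multiple mixed states of nodal solutions for nonlinear Schr\"odinger systems, \emph{Calc. Var. Partial Differential Equations} 52 (2015), 565--586.

\bibitem{MMP} L. A. Maia, E. Montefusco, B. Pellacci, Infinitely many nodal solutions for a weakly coupled nonlinear Schr\"odinger system, \emph{Commun. Contemp. Math.} 10 (2008), 651--669.

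\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. I, \emph{Duke Math. J.} 139 (2007), 555--579.

\bibitem{SW} Y. Sato, Z.-Q. Wang, On the multiple existence of semi-positive solutions for a nonlinear Schr\"odinger system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 1--22.

\bibitem{So} Ph. Souplet, The proof of the Lane--Emden conjecture in four space dimensions, \emph{Adv. Math.} 221 (2009), 1409--1427.

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{T} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, \emph{Comm. Partial Differential Equations} 14 (1989), 99--128.

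\bibitem{TT} H. Tavares, S. Terracini, Sign-changing solutions of competition-diffusion elliptic systems and optimal partition problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 279--300.

\end{thebibliography}

\end{document}
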